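\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Po}{Po}
\DeclareMathOperator{\ex}{ex}

\title{Reconstructing the core of a point set in $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a set of $n$ points in $\R^d$, and reveal each pairwise distance independently with probability $c/n$. Assume that every hyperplane contains $o(n)$ points of $V$, which is automatic for $d=1$. We prove that as soon as $c$ exceeds the $d$-orientability threshold $c_d$, almost all of the $(d+1)$-core of the graph of revealed pairs can be reconstructed, with high probability. The constant $c_d$ is best possible. This extends theorems of Portier and Zakharov from the line to every dimension. We also show that the assumption on hyperplanes cannot be removed when $d$ is large.

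On the line, we find the worst-case exponent for the number of vertices of the $2$-core that cannot be reconstructed. We also show that for $c=1+a/\log n$, with $a$ small, some point sets have only polylogarithmic reconstructible subsets, as was suspected in weaker form by Zakharov.
\end{abstract}

\section{Introduction}

Benjamini and Tzalik \cite{BT} asked how much of a finite point set can be recovered from some of its pairwise distances, when the points need not be generic. Let $V\subset\R^d$ consist of $n$ points, and let $G$ be a graph on $V$ whose edges are the pairs at known distance. A map $g\colon V\to\R^d$ \emph{preserves} a pair $uv$ if $|g(u)-g(v)|=|u-v|$, and it is a \emph{realisation} of $G$ if it preserves every edge. A set $U\subseteq V$ is \emph{reconstructible} if every injective realisation preserves every pair in $U$. We take $G\sim G(V,p)$, in which each pair is present independently with probability $p$. The dimension is fixed, $V$ depends on $n$, and \emph{whp} means with probability tending to $1$ as $n\to\infty$.

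Our main result locates the appearance of a giant reconstructible set in every dimension. The \emph{$(d+1)$-core} of a graph is its largest subgraph of minimum degree at least $d+1$. The \emph{$d$-orientability threshold} $c_d$ is the value of $c$ beyond which the $(d+1)$-core of $G(n,c/n)$ has more than $d$ edges per vertex. We have $c_1=1$, $c_2\approx3.588$, $c_3\approx5.755$ and $c_d\le 2d$, and the core has linear size for $c>c_d$. We call $V$ \emph{spread} if the largest number of its points on a hyperplane is $o(n)$. Sets in general position, cubic grids and all subsets of the line are spread.

\begin{theorem}\label{thm:main}
Fix $d\ge1$ and $c>c_d$, and let $V\subset\R^d$ be a spread set of $n$ points. Then whp some reconstructible set contains all but $o(n)$ vertices of the $(d+1)$-core of $G(V,c/n)$.
\end{theorem}

The constant $c_d$ cannot be lowered. For $d=1$ and $c<1$, all components have logarithmic size. For $d\ge2$ and $c<c_d$, Peled \cite{Peled} proved that whp every clique in the generic rigidity closure has $o(\sqrt n)$ vertices, and for generic $V$ every reconstructible set is such a clique.

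On the line, Gir\~ao, Illingworth, Michel, Powierski, and Scott \cite{GIMPS} found a linear reconstructible set for $c>42$, and conjectured that any $c=1+\eps$ suffices. Portier \cite{Portier} proved this with a set of size $\Omega(\eps^3n)$. Zakharov \cite{Zakharov} then reconstructed almost all of the $2$-core, which is the case $d=1$ of Theorem~\ref{thm:main}, and he allowed any $\eps=\omega(1/\log n)$. The threshold in higher dimensions was asked for in \cite{GIMPS} and again in \cite{Portier}. After a polynomial bound by Barnes, Petr, Portier, Randall Shaw, and Sergeev \cite{BPPRS}, the revised version of \cite{BT} showed that $pn\to\infty$ suffices for every $V\subset\R^d$. Theorem~\ref{thm:main} gives the sharp constant for spread sets.

Since neither the results on the line nor the weak threshold need any assumption on $V$, one would expect Theorem~\ref{thm:main} to give a linear reconstructible set for all point sets. Our second result shows that this is false, by a factor of at least $2-o(1)$ in the value of $c$.

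\begin{theorem}\label{thm:counter}
For every $\kappa<4$ and every sufficiently large $d$, there are sets $V\subset\R^d$ of $n$ points such that, for $p=\kappa d/n$, whp every reconstructible set has at most $d$ points.
\end{theorem}

On the line we can be much more precise. We first determine the error term in Zakharov's theorem. Its behaviour changes at $c\approx1.756$, where the parameter $\mu$ below equals $1/2$.

\begin{theorem}\label{thm:error}
Fix $c>1$, and define $\mu<1$ by $\mu e^{-\mu}=ce^{-c}$. For a set $V\subset\R$ of $n$ points, let $Z$ be the least number of vertices of the $2$-core of $G(V,c/n)$ that a reconstructible set can miss.
\begin{enumerate}
\item[(a)] If $\mu<1/2$, then $Z$ is bounded in probability, for every $V$.
\item[(b)] If $\mu\ge1/2$, then whp $Z\le n^{\log_2(2\mu)+o(1)}$, for every $V$.
\item[(c)] If $\mu>1/2$, then for some $V$ we have $Z\ge n^{\log_2(2\mu)-o(1)}$ whp.
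\end{enumerate}
\end{theorem}

Zakharov suspected that for $\eps=a/\log n$, with $a$ small, it may be impossible to reconstruct a linear proportion of the kernel. We confirm this in a strong form. Together with his theorem, it shows that the worst-case transition on the line takes place at $\eps$ of order $1/\log n$.

\begin{theorem}\label{thm:window}
There are an absolute constant $a>0$ and sets $V\subset\R$ of $n$ points such that, for $p\le(1+a/\log n)/n$, whp every reconstructible set has at most $(\log n)^{O(1)}$ points.
\end{theorem}

\paragraph{Related work on rigidity.}
For generic points, a giant rigid component appears in the plane at $c_2$ \cite{KMT}, and Peled \cite{Peled} showed that a giant clique appears in the rigidity closure at $c_d$ for all $d\ge 2$. These results concern continuous motions of generic sets. Theorem~\ref{thm:main} controls all realisations and does not use genericity. If instead the points may be chosen after the graph, then even on the line the threshold is no longer $c=1$ \cite{MNPS}.

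\medskip
Section~\ref{sec:outline} sketches the arguments. Sections~\ref{sec:geometry} to~\ref{sec:macro} develop the tools, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. Section~\ref{sec:degenerate} contains the proof of Theorem~\ref{thm:counter}, and Section~\ref{sec:line} those of Theorems~\ref{thm:error} and~\ref{thm:window}. Open problems are collected in Section~\ref{sec:remarks}.

\section{Outline of the proofs}\label{sec:outline}

As in \cite{BT,Zakharov}, the proof of Theorem~\ref{thm:main} has two steps. We first show that each realisation agrees with an isometry on almost all of the core. We then show that few vertices lie in a small set that can be moved, so that one large set works for all realisations.

On the line, a realisation is described by a sign on each edge, and one can take a union bound over the signs. In higher dimensions the realisations form continuous families, and we use B\'ezout's theorem instead. Lemma~\ref{lem:bezout} says that random quadratic equations, each unlikely to hold at any given point, are unlikely to have a common solution once they outnumber the unknowns by a small proportion.

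To apply this to a realisation $g$, we split the core into boundedly many parts so that between any two parts $g$ preserves either all pairs or very few. A part involved in the first alternative is mapped affinely, and so contributes only $O(1)$ unknowns. Every other vertex contributes $d$ unknowns. Comparing equations with unknowns shows that the union $B$ of the affine parts nearly maximises $e(B)-d|B|$. For $c>c_d$ this forces $B$ to be almost the whole core. As the core has no sparse large cut and is far from bipartite, $g$ is then almost an isometry.

For the second step, we pass to a maximiser $H$ of $e(H)-(d+\gamma)|H|$, for a small $\gamma>0$. Every $S\subseteq H$ meets at least $(d+\gamma)|S|$ edges of $H$, so moving $S$ is again an overdetermined problem. Following Portier \cite{Portier}, we expose the graph before the positions of its vertices, and we apply Lemma~\ref{lem:bezout} once more.

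For Theorem~\ref{thm:counter} we place the points in many orthogonal subspaces and leave a few coordinates unused. The subspaces cannot all be deformed at once, but any one of them can be deformed into the unused coordinates. On the line, the obstruction is a path of about $\log_2 n$ vertices of degree $2$, which has enough sign patterns to be folded without moving its ends.

\section{Geometric lemmas}\label{sec:geometry}

We use B\'ezout's inequality in the following form \cite{Heintz}. Let $X\subseteq\C^a$ be an irreducible variety, and let $P$ be a polynomial of degree at most $2$ that does not vanish identically on $X$. Then the components of $X\cap\{P=0\}$ have dimension $\dim X-1$, and their degrees sum to at most $2\deg X$. The next lemma takes the place of the sign-pattern and $\eps$-net bounds in \cite{BT}.

\begin{lemma}\label{lem:bezout}
Let $X\subseteq\C^a$ be an algebraic set whose components have dimension at most $q$ and degrees summing to at most $D$. Let $\cA$ be any subset of $X$, and let $0<\delta\le1$. Let $P_1,\dots,P_m$ be random polynomials of degree at most $2$, defined on a finite probability space, such that
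\[
\Prob(P_i(z)=0\mid P_1,\dots,P_{i-1})\le\delta\qquad\text{for all $i$ and all $z\in\cA$}.
\]
Then $P_1,\dots,P_m$ have a common zero in $\cA$ with probability at most $D\,3^m\delta^{m-q}$.
\end{lemma}

\begin{proof}
We maintain a list of irreducible varieties, each meeting $\cA$, which starts with the components of $X$ that meet $\cA$. At step $i$, a member $Y$ is kept if $P_i$ vanishes on $Y$. Otherwise it is replaced by those components of $Y\cap\{P_i=0\}$ that meet $\cA$. Every common zero in $\cA$ stays in some member of the list.

Give $Y$ the weight $\deg(Y)\delta^{-\dim Y}\ge1$. Since $Y$ contains a point of $\cA$, it is kept with conditional probability at most $\delta$. If it is replaced, its replacements have at most $2\delta$ times its weight in total. So each step multiplies the expected total weight by at most $3\delta$. The initial weight is at most $D\delta^{-q}$, and Markov's inequality finishes the proof.
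\end{proof}

For a set $S$ of vertices of a graph $H$, let $N_H(S)$ be the set of vertices outside $S$ with a neighbour in $S$.

\begin{definition}
Let $H$ be a graph whose vertices are distinct points of $\R^d$. A connected set $S$ of vertices is \emph{movable in $H$} if some map into $\R^d$ preserves every edge of $H$ that meets $S$, fixes every point of $N_H(S)$, and fixes no point of $S$.
\end{definition}

If $g$ is a realisation of $H$, then the vertices not fixed by $g$ induce a subgraph whose components are all movable. For $d=1$, an estimate like the following one appears in \cite{Zakharov}.

\begin{lemma}\label{lem:movable}
Let $V\subset\R^d$ have $n$ points, at most $\delta n/2$ of them on any hyperplane, where $\delta\le1$. Place the vertices of a graph $H$ in $V$ by a uniformly random injection. Let $S$ be a connected set with $|S|=s$ and $|N_H(S)|=b$, where $s+b\le n/2$. Then
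\[
\Prob(S\text{ is movable in }H)\le 2^s3^b\delta^{\,b-(d-1)s-1}.
\]
\end{lemma}

\begin{proof}
Condition on the positions of $S$. Let $X\subseteq(\C^d)^S$ be defined by the equations $|z_u-z_v|^2=|u-v|^2$ for the edges $uv$ of a spanning tree of $S$, where the squared norm is read as a polynomial. In terms of the position of a root and the edge vectors, $X$ is the product of $\C^d$ and $s-1$ quadric hypersurfaces in $\C^d$. So it has dimension $(d-1)s+1$ and total degree at most $2^{s-1}$. Let $\cA$ consist of the real points of $X$ with $z_v\ne v$ for all $v\in S$.

Reveal the positions $u_1,\dots,u_b$ of $N_H(S)$ one at a time. For each $u_i$ fix in advance a neighbour $v_i\in S$, and put $P_i(z)=|z_{v_i}-u_i|^2-|v_i-u_i|^2$. For $z\in\cA$, we have $P_i(z)=0$ only if $u_i$ lies on the hyperplane bisecting $v_i$ and $z_{v_i}$. This has conditional probability at most $\delta$. If $S$ is movable, then the $P_i$ have a common zero in $\cA$, so Lemma~\ref{lem:bezout} applies.
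\end{proof}

We next give a simple regularity lemma for vectors, in the spirit of the one for semi-algebraic relations in \cite{FGLNP}. It is important that the error may be arbitrarily small in terms of the number of parts.

\begin{lemma}\label{lem:partition}
For all $D\in\mathbb N$, $\eta>0$ and $\delta_1,\delta_2,\ldots>0$ there is $k_0$ with the following property. Let $(w_v)_{v\in K}$ be vectors in $\R^D$, where $|K|\le n$. Then there are $k\le k_0$, a partition $K=V_0\cup V_1\cup\dots\cup V_k$ with empty parts allowed, and subspaces $W_1,\dots,W_k$, such that $|V_0|\le\eta n$ and for each $i\ge1$:
\begin{itemize}
\item $w_v\in W_i$ for all $v\in V_i$;
\item each proper subspace of $W_i$ contains $w_v$ for at most $\delta_kn/k$ elements $v\in V_i$.
\end{itemize}
\end{lemma}

\begin{proof}
Start with $V_1=K$ and $W_1=\R^D$. In a round that starts with $k$ parts, repeatedly remove from some $V_i$ a set of more than $\delta_kn/k$ elements whose vectors lie in one proper subspace of $W_i$, for as long as possible. At most $k/\delta_k$ sets are removed. If their union has size at most $\eta n$, call it $V_0$ and stop. Otherwise make each removed set a new part, with its smaller subspace, and begin another round. In this case $\sum_i|V_i|\dim W_i$ decreases by more than $\eta n$. There are therefore at most $D/\eta+1$ rounds, which bounds the number of parts.
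\end{proof}

\begin{lemma}\label{lem:affine}
Let $V_1,\dots,V_k$ each affinely span $\R^d$. Let $R$ be a connected graph on $[k]$ with at least one edge, loops being allowed. Suppose that $g$ preserves $uv$ whenever $u\in V_i$, $v\in V_j$ and $ij\in R$. Then $g$ is affine on each $V_i$. If $R$ is not bipartite, then $g$ agrees with a single isometry on $\bigcup_iV_i$.
\end{lemma}

\begin{proof}
Let $ij\in R$. By polarisation, all $u,u'\in V_i$ and $v,v'\in V_j$ satisfy
\[
\langle g(u)-g(u'),\,g(v)-g(v')\rangle=\langle u-u',\,v-v'\rangle .
\]
Taking affine bases of $V_i$ and $V_j$, we see that $g(V_i)$ and $g(V_j)$ affinely span $\R^d$. The identity then shows that $g(u)=A_iu+a_i$ on $V_i$ and $g(v)=A_jv+a_j$ on $V_j$, for matrices with $A_i^{\mathsf T}A_j=I$.

Thus the matrices along a walk in $R$ alternate between a matrix and its inverse transpose. If $R$ has a closed walk of odd length, they all equal one orthogonal matrix $A$. For $ij\in R$, $u\in V_i$ and $v\in V_j$, we then have $2\langle A(u-v),a_i-a_j\rangle+|a_i-a_j|^2=0$. Since $V_i$ spans, $a_i=a_j$.
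\end{proof}

\section{Anatomy of the core and consequences}\label{sec:core}

Let $G\sim G(n,c/n)$, and let $K$ be the vertex set of its $(d+1)$-core. For a vertex set $B$, write $e(B)$ for the number of edges inside $B$, and put $\ex(B)=e(B)-d|B|$. Let $\psi_j(x)=\Prob(\Po(x)\ge j)$, let $\xi=\xi(c)$ be the largest solution of $\xi=c\psi_d(\xi)$, and put
\[
\phi(c)=\frac{\xi^2}{2c}-d\psi_{d+1}(\xi).
\]
On $(c_d,\infty)$ the function $\xi$ is positive and smooth, and $\phi(c)\to0$ as $c\downarrow c_d$. We use the known size of the core \cite{PSW,JL} and the orientability theorem \cite{CSW,FR}. For $d=1$ both are classical \cite{JLR}.

\begin{theorem}\label{thm:known}
If $c>c_d$, then whp $|K|=(\psi_{d+1}(\xi)+o(1))n$ and $e(K)=(\xi^2/(2c)+o(1))n$. If $c<c_d$, then whp $\ex(B)\le0$ for every $B$.
\end{theorem}

Substituting $c=\xi/\psi_d(\xi)$ and using $\xi\psi_d'=d\psi_{d+1}'$, we get $\mathrm d\phi/\mathrm d\xi=(\psi_d-\xi\psi_d')/2$ and $\mathrm dc/\mathrm d\xi=(\psi_d-\xi\psi_d')/\psi_d^2$. Hence $c\phi'(c)=\xi^2/(2c)$, and for $c>c_d$ we have whp
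\begin{equation}\label{eq:core}
\ex(K)=(\phi(c)+o(1))n,\qquad e(K)=(c\phi'(c)+o(1))n .
\end{equation}
Until the end of Section~\ref{sec:main}, we fix $c>c_d$. The following facts are standard first moment estimates.

\begin{lemma}\label{lem:standard}
Whp $e(G)\le cn$, and for each fixed $L$ there are whp $o(n)$ cycles of length at most $L$. For each $\zeta>0$ there is $\eta>0$ such that whp every set $S$ of at most $\eta n$ vertices meets at most $\zeta n$ edges and satisfies $e(S)\le(1+\zeta)|S|$.
\end{lemma}

The next lemma says that the core is essentially the only subset of itself that nearly maximises $\ex$. For $d\ge2$, the estimate \eqref{eq:Phi} in its proof also follows from the rank formula of \cite{Peled}.

\begin{lemma}\label{lem:stability}
For each $\zeta>0$ there is $\eta>0$ such that whp every $B\subseteq K$ with $\ex(B)\ge\ex(K)-\eta n$ satisfies $|K\setminus B|\le\zeta n$.
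\end{lemma}

\begin{proof}
Let $\Phi(G)=\max_B\ex(B)\ge0$. An inclusion-minimal maximiser is empty or induces minimum degree at least $d+1$, so it lies in $K$. Deleting an edge therefore decreases $\Phi$ by at most $1$, and only if the edge lies in $K$. Russo's formula gives
\[
\frac{\mathrm d}{\mathrm dx}\E\,\Phi(G(n,x/n))\le\frac{\E\,e(K)}{x}\le\frac n2 ,
\]
where $K$ is here the core of $G(n,x/n)$. For $x<c_d$ we have $\E\,\Phi=o(n)$ by Theorem~\ref{thm:known}. Integrating from just below $c_d$, using \eqref{eq:core} and dominated convergence, we obtain $\E\,\Phi(G(n,x/n))\le(\phi(x)+o(1))n$ for every $x>c_d$. Since $\Phi\ge\max(0,\ex(K))$, it follows that whp
\begin{equation}\label{eq:Phi}
\Phi(G(n,x/n))=(\phi(x)+o(1))n .
\end{equation}

Choose $\tau>0$ so small that $c-\tau c>c_d$ and $\phi(c-\tau c)\le\phi(c)-\tau c\phi'(c)+\tau\zeta/4$, and let $\eta=\tau\zeta/2$. Suppose that $G$ satisfies \eqref{eq:core} and that some $B$ violates the lemma. As the core has minimum degree at least $2$, we have $e(B)\le e(K)-\zeta n$. Fix $B$, and obtain $G'$ by deleting each edge independently with probability $\tau$. With conditional probability $1-o(1)$,
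\[
\Phi(G')\ge\ex(B)-\tau e(B)-o(n)\ge\big(\phi(c)-\tau c\phi'(c)+\tau\zeta/2-o(1)\big)n .
\]
Since $G'\sim G(n,(c-\tau c)/n)$, by \eqref{eq:Phi} this has unconditional probability $o(1)$. Hence so does the existence of $B$.
\end{proof}

\begin{lemma}\label{lem:cuts}
\begin{enumerate}
\item[(a)] There is $\eta>0$ such that whp every partition $K=X\cup Y$ has $e(X)+e(Y)>\eta n$.
\item[(b)] For each $\zeta>0$ there is $\eta>0$ such that whp every partition $K=X\cup Y$ with $|X|,|Y|\ge\zeta n$ has more than $\eta n$ crossing edges.
\end{enumerate}
\end{lemma}

\begin{proof}
We use sprinkling, with $\zeta=1$ for (a). Write $G=G'\cup G''$ for independent binomial random graphs, where $G'\sim G(n,c'/n)$ and $c_d<c'<c$. If $c'$ is close to $c$, then whp the core $K'$ of $G'$ has linear size and $|K\setminus K'|\le\zeta n/2$. Each component of $G'[K']$ contains a cycle, so by Lemma~\ref{lem:standard} there are whp $o(n)$ components.

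A partition of $K'$ into two sides is determined by its crossing edges in $G'$ and by the side of one vertex from each component. So at most $2^{o(n)}\binom{cn}{\le\eta n}$ partitions have at most $\eta n$ crossing edges, or at most $\eta n$ non-crossing edges, in $G'$. For each of them, the number of edges of $G''$ inside the larger side is binomial with mean $\Omega(n)$. The same holds for the number of crossing edges if both sides have size at least $\zeta n/2$. The implied constants do not depend on $\eta$. For small $\eta$, Chernoff's inequality and a union bound show that whp all these numbers exceed $\eta n$. Restricting a partition of $K$ to $K'$ proves both parts.
\end{proof}

\section{Every realisation is almost an isometry}\label{sec:macro}

\begin{proposition}\label{prop:macro}
Let $V\subset\R^d$ be spread, let $G\sim G(V,c/n)$, and fix $\zeta>0$. Whp every realisation of $G$ agrees with some isometry on all but at most $\zeta n$ vertices of $K$.
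\end{proposition}

\begin{proof}
We first choose the constants. Let $\eta_0$ be given by Lemma~\ref{lem:cuts}(a). By decreasing $\zeta$, we may assume that whp $|K|\ge3\zeta n$ and any $\zeta n$ vertices meet at most $\eta_0n/3$ edges. Let $\eta_1\le\eta_0/3$ be given by Lemma~\ref{lem:cuts}(b) for $\zeta$, and let $\eta_2\le\eta_1/2$ be given by Lemma~\ref{lem:stability} for $\eta_1/(2d)$. Take $\eta\le\eta_2/2$ such that whp any $2\eta n$ vertices meet at most $\eta_2n/2$ edges. For each $k$, choose $\delta_k\in(0,1/3)$ with
\begin{equation}\label{eq:delta}
6^c(k+1)(3\delta_k)^{\eta/2}\le1/2 .
\end{equation}
Finally, let $k_0$ be given by Lemma~\ref{lem:partition} with $D=2d+2$.

A \emph{scheme} consists of disjoint, possibly empty, sets $V_1,\dots,V_k\subseteq V$ with $k\le k_0$, together with a graph $R$ on $[k]$ in which loops are allowed. Let $B$ be the union of those $V_i$ for which $i$ lies on an edge or loop of $R$, and let $F$ be the union of the others. Let $\Pi$ be the set of pairs $uv$ of distinct points with $u\in V_i$, $v\in V_j$ and $ij\notin R$. A map $g\colon B\cup F\to\R^d$ \emph{fits} the scheme if it is affine on each $V_i\subseteq B$ and preserves at most $\delta_kn^2$ pairs of $\Pi$.

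\begin{claim}\label{cl:scheme}
Whp, for every scheme, each map that fits it preserves at most $d|F|+\eta n$ edges of $G$ in $\Pi$.
\end{claim}

\begin{proof}
Condition on $e(G)=m\le cn$, and list the edges as $e_1,\dots,e_m$ in random order. Fix a scheme, and a set $I\subseteq[m]$ of size $\ell=\lfloor d|F|+\eta n\rfloor+1$. The maps that are affine on each $V_i\subseteq B$ are parametrised linearly by $z\in\R^q$, where $q\le d|F|+kd(d+1)$. Write $g_z$ for the map with parameter $z$, and let $\cA$ be the set of $z$ for which $g_z$ fits the scheme.

For $i\in I$, put $P_i(z)=|g_z(u)-g_z(v)|^2-|u-v|^2$ if $e_i=uv\in\Pi$, and $P_i=1$ if $e_i\notin\Pi$. For $z\in\cA$, the conditional probability that $P_i(z)=0$ is at most $\delta_kn^2/(\binom n2-m)\le3\delta_k$. By Lemma~\ref{lem:bezout} with $X=\C^q$, these polynomials have a common zero in $\cA$ with probability at most
\[
3^\ell(3\delta_k)^{\ell-q}\le3^{cn}(3\delta_k)^{\eta n/2}.
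\]
There are at most $2^{cn}$ sets $I$, and at most $(k+1)^n2^{k^2}$ schemes with $k$ parts. By \eqref{eq:delta}, the union bound is at most $\sum_{k\le k_0}2^{k^2-n}=o(1)$.
\end{proof}

Assume that all the events above hold, and let $g$ be a realisation. For $v\in K$ put
\[
w_v=(1,\;v,\;g(v),\;|v|^2-|g(v)|^2)\in\R^{2d+2}.
\]
Expanding the squares shows that there is a symmetric bilinear form on $\R^{2d+2}$ with
\[
[w_u,w_v]=|u-v|^2-|g(u)-g(v)|^2 .
\]
So $g$ preserves $uv$ exactly when $w_u$ and $w_v$ are orthogonal for this form. Apply Lemma~\ref{lem:partition}, and then empty into $V_0$ every part of size at most $\eta n/k$. Now $|V_0|\le2\eta n$. Since $V$ is spread, each non-empty $V_i$ with $i\ge1$ affinely spans $\R^d$. Let $ij\in R$ if $V_i$ and $V_j$ are non-empty and $W_i\perp W_j$. This defines a scheme.

We check that $g$ fits it. By Lemma~\ref{lem:affine}, $g$ is affine on each $V_i\subseteq B$. If $W_i\not\perp W_j$, then $W_i\cap W_j^\perp$ is a proper subspace of $W_i$, so it contains $w_u$ for at most $\delta_kn/k$ vertices $u\in V_i$. For every other $u\in V_i$, the space $W_j\cap w_u^\perp$ is a proper subspace of $W_j$. Hence at most $(|V_i|+|V_j|)\delta_kn/k$ pairs in $V_i\times V_j$ are preserved. Summing over $i$ and $j$, at most $\delta_kn^2$ unordered pairs of $\Pi$ are preserved, as required.

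Call an edge inside $K$ \emph{exceptional} if it lies in $\Pi$ or meets $V_0$. As $g$ preserves all edges, Claim~\ref{cl:scheme} shows that the number of exceptional edges is at most
\begin{equation}\label{eq:exceptional}
d|F|+\eta n+\eta_2n/2\le d|K\setminus B|+\eta_2n .
\end{equation}
All other edges of $K$ lie inside $B$, so $\ex(B)\ge\ex(K)-\eta_2n$. Lemma~\ref{lem:stability} gives $|K\setminus B|\le\eta_1n/(2d)$. By \eqref{eq:exceptional}, there are at most $\eta_1n$ exceptional edges.

Divide $B$ into classes according to the components of $R$, and let each vertex of $K\setminus B$ be a class by itself. Edges between classes are exceptional. If every class had size less than $|K|-\zeta n$, then some union of classes would have size between $\zeta n$ and $|K|-\zeta n$, contrary to Lemma~\ref{lem:cuts}(b). So some class $Q\subseteq B$ has $|K\setminus Q|\le\zeta n$.

Suppose that the corresponding component of $R$ is bipartite. Split $Q$ accordingly, and assign $K\setminus Q$ to the two sides arbitrarily. Every edge inside a side is exceptional or meets $K\setminus Q$, so there are at most $2\eta_0n/3$ such edges. This contradicts Lemma~\ref{lem:cuts}(a). By Lemma~\ref{lem:affine}, $g$ therefore agrees with an isometry on $Q$.
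\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We generate $G$ by sampling $G(n,c/n)$ and then placing its vertices in $V$ by a uniformly random bijection. The following host graph is chosen before the placement.

\begin{lemma}\label{lem:host}
For each $\zeta>0$ there are $\gamma,\Delta>0$ such that whp the core has an induced subgraph $H$ with the following properties. It contains all but at most $\zeta n$ vertices of $K$, its maximum degree is at most $\Delta$, and every $S\subseteq V(H)$ meets at least $(d+\gamma)|S|$ edges of $H$.
\end{lemma}

\begin{proof}
Let $\eta$ be given by Lemma~\ref{lem:stability}, and let $\gamma=\eta/2$. By Lemma~\ref{lem:standard}, for large $\Delta$ the vertices of degree more than $\Delta$ meet at most $\eta n/2$ edges, whp. Removing them from $K$ leaves a set $K'$ with $\ex(K')\ge\ex(K)-\eta n/2$. Let $B\subseteq K'$ maximise $e(B)-(d+\gamma)|B|$, and let $H=G[B]$. Comparing $B$ with $B\setminus S$ gives the last property. Comparing $B$ with $K'$ gives $\ex(B)\ge\ex(K')-\gamma n\ge\ex(K)-\eta n$, so $|K\setminus B|\le\zeta n$.
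\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\zeta>0$, and take $H,\gamma,\Delta$ from Lemma~\ref{lem:host}. By Lemma~\ref{lem:standard}, there is $\theta>0$ with $(\Delta+1)\theta\le1/2$ such that whp every set $T$ of at most $(\Delta+1)\theta n$ vertices has
\begin{equation}\label{eq:sparse}
e(T)\le\frac{d+\gamma}{d+\gamma/2}\,|T| .
\end{equation}
Let $U$ be the set of vertices of $H$ that lie in no movable set of size at most $\theta n$.

By Proposition~\ref{prop:macro}, whp every realisation can be composed with an isometry so that it fixes all but at most $\theta n$ vertices of $K$. The vertices of $H$ that it then moves form a union of movable sets of size at most $\theta n$, so it fixes $U$. Thus $U$ is whp reconstructible.

It remains to show that $U$ contains all but $o(n)$ vertices of $H$. Let $S$ be connected in $H$, with $s=|S|\le\theta n$ and $b=|N_H(S)|\le\Delta s$. The set $T=S\cup N_H(S)$ spans at least $(d+\gamma)s$ edges of $H$. We claim that, apart from sets covering $o(n)$ vertices in total,
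\begin{equation}\label{eq:boundary}
b-(d-1)s-1\ge\gamma s/4 .
\end{equation}
Indeed, \eqref{eq:sparse} gives $s+b\ge(d+\gamma/2)s$, which implies \eqref{eq:boundary} if $s\ge4/\gamma$. If $H[T]$ is a tree, then $s+b-1\ge(d+\gamma)s$, which also implies \eqref{eq:boundary}. In the remaining case, $S$ lies within bounded distance in $H$ of a cycle of bounded length. Only $o(n)$ vertices do so, since $H$ has bounded degree.

As $V$ is spread, Lemma~\ref{lem:movable} applies with some $\delta=o(1)$. There are at most $n(e\Delta)^s$ connected sets of size $s$ in $H$; see \cite{Bollobas}. Over the random placement we therefore have
\[
\E|V(H)\setminus U|\le o(n)+n\sum_{s\ge1}s\big(2e\Delta\,3^{\Delta}\delta^{\gamma/4}\big)^s=o(n).
\]
So whp $|K\setminus U|\le2\zeta n$. Since $\zeta$ was arbitrary, the theorem follows.
\end{proof}

\section{The degenerate setting}\label{sec:degenerate}

Theorem~\ref{thm:counter} rests on the following lemma. The vectors $z_v$ in its proof are a weighted version of the non-backtracking constructions used for vector colourings of sparse graphs; see Banks and Trevisan \cite{BaTr}.

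\begin{lemma}\label{lem:block}
Fix $\sigma\in(1,2)$. For every sufficiently large $r$ there is $D$ with the following property. Let $t=\sigma^2r$ and $\Gamma\sim G(N,t/N)$, and let $(x_v)$ be independent uniform unit vectors in $\R^r$, one for each vertex. Then whp, as $N\to\infty$, for every two distinct non-adjacent vertices $a,a'$ there are unit vectors $y_v\in\R^r\oplus\R^D$ such that
\[
\langle y_u,y_v\rangle=\langle x_u,x_v\rangle\ \text{ for every edge }uv,\qquad\langle y_a,y_{a'}\rangle\ne\langle x_a,x_{a'}\rangle .
\]
\end{lemma}

\begin{proof}
Fix an integer $L$ with $\sigma(L+1)/(2L)<1$, and write $\rho_{uv}=\langle x_u,x_v\rangle$. Below, $o_r(1)$ denotes a quantity that tends to $0$ as $r\to\infty$, uniformly in everything except $\sigma$ and $L$. Call a vertex $v$ \emph{typical} if it has degree at most $2t$, lies on no cycle of length at most $2L+1$, and satisfies
\[
\max_{u\sim v}|\rho_{uv}|\le r^{-2/5},\qquad\Big|\sum_{u\sim v}\rho_{uv}^2-\sigma^2\Big|\le r^{-1/4}.
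\]
For fixed $v$, the variables $r\rho_{uv}^2$ are independent, have mean $1$, and are uniformly subexponential. By the inequalities of Chernoff and Bernstein, $v$ is atypical with probability at most $\exp(-r^{\Omega(1)})$ for large $N$. These events are asymptotically independent for two given vertices. So by Chebyshev's inequality, whp at most $r^{-30}N$ vertices are atypical.

The expected number of $s$-sets that span at least $4s/3$ edges is at most $(Ct^{4/3}(s/N)^{1/3})^s$, for an absolute constant $C$. Thus whp there is no such set with $1\le s\le r^{-20}N$. Also, almost surely any four of the $x_v$ are linearly independent. Assume all of this, and fix $a,a'$.

Let $B_0$ consist of $a$, $a'$ and the atypical vertices. Enlarge it to a set $B$ by repeatedly adding a vertex with at least two neighbours in the current set. After $2|B_0|$ additions we would have $3|B_0|$ vertices spanning at least $4|B_0|$ edges, which is impossible. So $|B|<3|B_0|$, and each vertex outside $B$ is typical and has at most one neighbour in $B$.

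We first define $y_v$ on $B$. All subgraphs of $\Gamma[B]$ have average degree less than $8/3$. Hence $B$ has an ordering in which each vertex has at most three earlier neighbours in $\Gamma[B]+aa'$. Consider the map from $(S^{r-1})^B$ that records the inner products along the edges of $\Gamma[B]+aa'$. Its differential at $(x_v)_{v\in B}$ is block triangular. The rows of the diagonal block at $v$ are the projections onto $x_v^\perp$ of the vectors $x_u$ of the earlier neighbours, and these are linearly independent. So the map is a submersion at this point. This gives unit vectors $y_v\in\R^r$, for $v\in B$, with the same inner products on the edges of $\Gamma[B]$ and a different one on $aa'$.

For $v\notin B$, let $y_v^0=\rho_{uv}y_u$ if $v$ has a neighbour $u\in B$, and $y_v^0=0$ otherwise. Then $|y^0_v|\le r^{-2/5}$, and $y_v^0$ has the required inner product with $y_u$.

Now work in $\Gamma'=\Gamma-B$, which has girth at least $2L+2$ and maximum degree at most $2t$. Colour it with $D_0=\lceil(2t)^{2L+2}\rceil$ colours so that distinct vertices within distance $2L+1$ have distinct colours. Let $\mathbf e_v\in\R^{D_0}$ be the basis vector indexed by the colour of $v$. For a path $P$, let $|P|$ be its length and $\rho(P)$ the product of $\rho$ over its edges. Put
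\[
z_v=\sqrt{\frac{\sigma}{2L}}\;\sum_{P}\sigma^{-|P|}\rho(P)\,\mathbf e_{\mathrm{end}(P)},
\]
where $P$ ranges over the paths of $\Gamma'$ that start at $v$ and have length $0,1,\dots,L$.

At every vertex of $\Gamma'$ the sum of $\rho^2$ over the incident edges is $\sigma^2+o_r(1)$, even if one edge is omitted. So for $\ell\le L$, the sum of $\rho(P)^2$ over the paths of length $\ell$ from a given vertex is $\sigma^{2\ell}+o_r(1)$, even if one first edge is forbidden. Distinct paths from $v$ have distinct ends, so
\[
|z_v|^2=\frac{\sigma(L+1)}{2L}+o_r(1).
\]
Let $uv$ be an edge of $\Gamma'$. By the girth condition, paths from $u$ and from $v$ of length at most $L$ have the same end only if one is the other extended by $uv$. Counting both possibilities gives
\[
\langle z_u,z_v\rangle=\frac{\sigma}{2L}\cdot2\sum_{\ell=0}^{L-1}\sigma^{-2\ell-1}\rho_{uv}\big(\sigma^{2\ell}+o_r(1)\big)=(1+o_r(1))\rho_{uv}.
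\]

It remains to correct the errors $\tau_{uv}=\rho_{uv}-\langle y_u^0,y_v^0\rangle-\langle z_u,z_v\rangle$. We have $|\tau_{uv}|\le o_r(1)|\rho_{uv}|+r^{-4/5}$. So there is a positive $\omega=o_r(1)$ such that $\sum_{u\sim v}\tau_{uv}^2\le\omega^2$ at every vertex $v$ of $\Gamma'$. Put
\[
z_v'=(2\omega)^{-1/2}\Big(\omega\,\mathbf e_v+\sum_{u\sim v}\tau_{uv}\,\mathbf e_u\Big).
\]
Then $|z_v'|^2\le\omega$. As $\Gamma'$ has no triangles, $\langle z_u',z_v'\rangle=\tau_{uv}$ on every edge. For large $r$ we have $|y_v^0|^2+|z_v|^2+|z_v'|^2<1$, so we can choose $\alpha_v$ to make
\[
y_v=(y_v^0,\;z_v,\;z_v',\;\alpha_v\mathbf e_v)\in\R^r\oplus\R^{3D_0}
\]
a unit vector. The last coordinates are orthogonal along edges. So the lemma holds with $D=3D_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Choose $\sigma\in(1,2)$ with $\sigma^2>\kappa$, and take $r\ge4$, $t$ and $D$ from Lemma~\ref{lem:block}. Let $j=\lfloor(d-D)/r\rfloor$. In $\R^d$, take mutually orthogonal subspaces $E_1,\dots,E_j$ of dimension $r$ and $E_0$ of dimension $D$. Divide $[n]$ into $j$ blocks of almost equal size. For $v$ in the $i$th block, take a point at distance $v$ from the origin, in an independent uniform direction $x_v\in E_i$. Let $V$ be the set of these points.

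For large $d$ we have $\kappa d/j<t$. So the graph on a block of size $N$ can be coupled to lie inside a graph $\Gamma\sim G(N,t/N)$. Let $a,a'$ be non-adjacent in this $\Gamma$, and take vectors $y_v\in E_i\oplus E_0$ from Lemma~\ref{lem:block}. Replace each direction $x_v$ in the block by $y_v$, keeping the distance from the origin, and fix all other points. This map preserves norms, so it is injective. It preserves the edges within the block, and by orthogonality it preserves all distances between blocks. It does not preserve $aa'$.

Hence whp every reconstructible set meets each block in a clique of the corresponding $\Gamma$. Whp these graphs contain no $K_4$, so the set has at most $3j\le d$ points. By averaging, the same holds whp for some fixed choice of $V$.
\end{proof}

\section{The one-dimensional setting}\label{sec:line}

In this section $d=1$, so $K$ is the $2$-core, and $\mu<1$ satisfies $\mu e^{-\mu}=ce^{-c}$. We use the descriptions of the giant component due to Ding, Lubetzky, and Peres \cite{DLP} for fixed $c$, and to Ding, Kim, Lubetzky, and Peres \cite{DKLP} for $c\to1$.

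\begin{theorem}\label{thm:anatomy}
Let $c=1+\eps$, where either $\eps>0$ is fixed, or $\eps\to0$ and $\eps^3n\to\infty$. There is a Gaussian variable $\Lambda$, equal to $(1+o(1))(c-\mu)$ whp, such that every property that holds whp in the following model holds whp for the largest component of $G(n,c/n)$.
\begin{enumerate}
\item Take $n$ independent $\Po(\Lambda)$ variables and keep those that are at least $3$, conditioned on their sum being even. The \emph{kernel} is a random multigraph with these degrees, given by the configuration model.
\item Replace its edges by paths of independent lengths, each exceeding $\ell$ with probability $\mu^\ell$.
\item Attach an independent $\Po(\mu)$ Galton--Watson tree to every vertex.
\end{enumerate}
\end{theorem}

In particular, whp all the attached trees have $O(\eps^{-2}\log n)$ vertices, where for fixed $c$ the constant may depend on $c$. The same bound holds for the other components of $G$; see \cite{JLR}.

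\subsection{The upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:error}(a) and (b)]
Fix $\beta\in(0,1]$ with $2^\beta\mu<1$. We show that $Z/n^{1-\beta}$ is bounded in probability. Taking $\beta=1$ gives (a), and letting $\beta$ increase to $\log_2(1/\mu)$ gives (b).

Let $\rho$ be the asymptotic proportion of vertices in the giant component, so that $e^{-c\rho}=\mu/c$. Choose $\eta\in(0,\rho)$ such that $\nu=\mu e^{(c+4)\eta}$ satisfies $2^\beta\nu<1$. By the stability of the giant component \cite[Theorem 3.9]{BJR}, there is a positive $\theta\le\min(1/2,\eta^5/c)$ such that whp the deletion of any at most $\theta n$ vertices leaves a component of size at least $(\rho-\eta)n$.

Call a connected set $S\subseteq K$ \emph{small} if $|S\cup N|\le\theta n$, where $N=N_{G[K]}(S)$. By Lemma~\ref{lem:standard}, there is $\zeta>0$ such that whp all connected subsets of $K$ of size at most $\zeta n$ are small. By Proposition~\ref{prop:macro}, as in Section~\ref{sec:main}, whp the vertices of $K$ that lie in no small set movable in $G[K]$ form a reconstructible set.

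We count small sets before placing the vertices in $V$. Whp, for every small $S$, the pair $(S,N)$ has two properties.
\begin{enumerate}
\item[(i)] $G$ has a connected subgraph $J$ on $S\cup N$ in which every vertex of $S$ has degree at least $2$.
\item[(ii)] The largest component of $G-(S\cup N)$ has size at least $(\rho-\eta)n$ and has no neighbour in $S$.
\end{enumerate}
For (ii), note that every edge from $S$ to a vertex outside $S\cup N$ leads into an attached tree, and these trees have size $O(\log n)$.

Fix $s\ge1$ and $b\ge0$ with $m=s+b\le\theta n$. We bound the expected number of disjoint pairs $(S,N)$ of sizes $s$ and $b$ that satisfy (i) and (ii). Property (ii) is independent of the edges inside $S\cup N$. By exposing $G-(S\cup N)$ first, we see that it has probability at most $(1-c/n)^{s(\rho-\eta)n}\le(e^{c\eta}\mu/c)^s$.

If $J$ has $m-1+x$ edges, then any spanning tree of $J$ has at most $b+2x$ leaves. By the formula for the Narayana numbers, there are at most $\binom m{\le\ell}^2$ plane trees with $m$ vertices and at most $\ell$ leaves. Moreover, $\binom m{\le\ell}\le e^{\eta m}\eta^{-\ell}$. Choosing the tree, the set $N$ and the $x$ extra edges, we find at most
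\[
e^{3\eta m}\eta^{-3b}\,\frac{(m^2/\eta^4)^x}{x!}
\]
possibilities for $(J,N)$ up to isomorphism. Each has at most $nc^m(c/n)^x$ copies in expectation. The sum over $x$ contributes a factor $e^y$, where $y=cm^2/(\eta^4n)\le\eta m$. The expected number of pairs is therefore at most
\[
n\,\nu^sA^b,\qquad\text{where }A=ce^{4\eta}\eta^{-3}.
\]
If $b\le1$, then $J$ is not a tree and $x\ge1$. The factor $e^y$ is then replaced by $ye^y$, and the expected number is $O(s^2\nu^s)$.

By Lemma~\ref{lem:movable} with $\delta=2/n$, a small set is movable with probability at most
\[
\min(1,\,2^s6^bn^{1-b})\le(2^s6^bn^{1-b})^\beta .
\]
So, on an event of probability $1-o(1)$, the number of vertices in small movable sets has expectation at most
\[
\sum_{s\ge1}O(s^3\nu^s)+n\sum_{s\ge1}s(2^\beta\nu)^s\sum_{b\ge2}(6A)^bn^{-\beta(b-1)}=O(n^{1-\beta}).
\]
Markov's inequality completes the proof.
\end{proof}

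\subsection{Folding long paths}

For the lower bounds, let $M\ge n\log^5n$ be an integer. We place the vertices of $G$ by an independent uniformly random injection $f\colon[n]\to[M]$. It suffices to work with this random point set, since we may then fix its value by averaging. We will use that any $k$ affine equations in the values of $f$, with independent linear parts, hold with probability at most $(M-n)^{-k}$. To see this, expose $k$ pivot variables last.

Let $L$ be the least integer with $2^L\ge M\log M$. A \emph{segment} is a path $v_1\dots v_L$ whose vertices have degree $2$ in the core. It \emph{carries} these vertices and the trees attached to them. A \emph{fold} of the segment is a set $I=\{i_1<\dots<i_{2k}\}\subseteq[L]$ with $k\ge2$, and its \emph{sum} is
\[
\Sigma_I=\sum_{l=1}^k\big(f(v_{i_{2l}})-f(v_{i_{2l-1}})\big).
\]
The fold reverses the edges $v_jv_{j+1}$ with $i_{2l-1}\le j<i_{2l}$ for some $l$. Define $h_I(v_i)$ to be $-2$ times the sum of $f(v_{j+1})-f(v_j)$ over the reversed edges with $j<i$, and extend $h_I$ to be constant on each attached tree. Then $f+h_I$ preserves the lengths of all edges between carried vertices, and
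\[
h_I(v_1)=0,\qquad h_I(v_L)=-2\Sigma_I,\qquad h_I(v_{i_2})\ne0 .
\]

Suppose that some disjoint segments have been marked before $f$ is chosen. A \emph{folding} selects some of them, and a fold $I$ with $|\Sigma_I|\le1$ on each. It defines a function $h$ that equals $h_I$ on the vertices carried by each selected segment, and $0$ elsewhere. A pair $u\ne w$ is \emph{dangerous} if $|f(u)+h(u)-f(w)-h(w)|\le2$ for some folding.

\begin{lemma}\label{lem:fold}
There is an absolute constant $p_0>0$ such that the following hold for large $n$.
\begin{enumerate}
\item[(a)] Let $t\in\{-1,0,1\}$. Conditionally on the values of $f$ outside a segment, the segment has a fold of sum $t$ with probability at least $p_0$.
\item[(b)] Each pair is dangerous with probability $O((\log M)^2/M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The values on the segment are within total variation distance $Ln/M=o(1)$ of independent uniform elements of $[M]$, so we treat them as such. Let $X$ count the folds of sum $t$. Each $\Sigma_I$ is a difference of two independent copies of a variable with standard deviation at most $M\sqrt L$. By Chebyshev's inequality and Cauchy--Schwarz, $\Prob(\Sigma_I=0)=\Omega(1/(M\sqrt L))$. Consecutive atoms of a difference of two uniform variables differ by at most $M^{-2}$, so $\Prob(\Sigma_I=t)\ge\Prob(\Sigma_I=0)-M^{-2}$. Hence $\E X=\Omega(2^L/(M\sqrt L))$, which tends to infinity.

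A signed sum of $k$ independent uniform elements of $[M]$ has all atoms of size $O(1/(M\sqrt k))$; see \cite{MR}. If $|I\setminus J|,|J\setminus I|\ge L/10$, then conditioning on the values indexed by $I\cap J$ gives $\Prob(\Sigma_I=\Sigma_J=t)=O(1/(M^2L))$. There are at most $4^Le^{-\Omega(L)}$ other pairs with $I\ne J$. For each of them the two forms are independent, so the probability is at most $M^{-2}$. Thus $\E X^2=O((\E X)^2)$, and (a) follows by Cauchy--Schwarz.

(b) Only the $j\le2$ selected segments that carry $u$ or $w$ matter. There are $O(2^{jL})$ choices for these segments, their folds, the sums of the folds, and the value of $f(u)+h(u)-f(w)-h(w)$. Each choice imposes $j+1$ affine equations. The values of $h$ are linear forms with even coefficients. So modulo $2$, one equation has support $\{u,w\}$, while the others have disjoint supports of size at least $4$. The linear parts are therefore independent. The total probability is $\sum_{j\le2}O(2^{jL}M^{-j-1})=O((\log M)^2/M)$.
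\end{proof}

A point of the line is determined by its distances to two others. Hence:
\begin{equation}\label{eq:two}
\parbox{0.85\textwidth}{if an injective realisation moves $v$ and moves at most $m$ vertices in total, then every reconstructible set containing $v$ has size at most $m+1$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:error}(c)]
Let $M=\lceil n\log^5n\rceil$, so that $L=(1+o(1))\log_2n$. In Theorem~\ref{thm:anatomy} the kernel has $\Theta(n)$ edges, and each receives a path of length more than $L$ with probability $\mu^L$. So whp we can mark $T=n^{\log_2(2\mu)-o(1)}$ disjoint segments, each carrying $O(\log^2n)$ vertices.

By Lemma~\ref{lem:fold}(a), whp at least $p_0T/2$ of them have a fold of sum $0$. By Lemma~\ref{lem:fold}(b), the expected number of them that carry a vertex of a dangerous pair is $O(Tn\log^4n/M)=o(T)$. So whp at least $p_0T/4$ segments have a fold of sum $0$ and carry no such vertex. Each of these folds gives an injective realisation that moves a core vertex of its segment, and only $O(\log^2n)$ vertices in total. By \eqref{eq:two}, a reconstructible set either has size $O(\log^2n)$ or misses a vertex of each of these segments. In both cases it misses at least $p_0T/4$ vertices of $K$.
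\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
Adding edges cannot destroy reconstructibility, so we may take $c=1+\eps$ with $\eps=a/\log n$. Let $M=n^3$, and choose a constant $j$ with $2(1-p_0)^j\le1/20$.

Orient the path of each kernel edge. If it has length more than $2jL$, mark $2j$ disjoint segments on it. Call the edge \emph{soft} if one of its marked segments has a fold of sum $1$ and one has a fold of sum $-1$, and call it \emph{hard} otherwise. A \emph{cluster} is a component of the graph formed by the kernel vertices and the hard edges.

We first bound the clusters, working in the model of Theorem~\ref{thm:anatomy}. A path has length at most $2jL$ with probability $1-\mu^{2jL}=O(ja)$, which is at most $1/20$ for small $a$. Expose the lengths and the values of $f$ path by path. By Lemma~\ref{lem:fold}(a), the hard edges are stochastically dominated by independent percolation on the kernel with parameter $1/10$.

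Whp the kernel degrees $d_v$ are at most $\log n$, and they satisfy $\sum d_v=\Theta(\eps^3n)$ and $\sum d_v(d_v-1)=(2+o(1))\sum d_v$. Explore a percolation cluster by matching one active half-edge at a time. During the first $\log^4n$ steps, the number of active half-edges has increments at most $\log n$ in absolute value and drift at most $-1/2$. By Azuma's inequality and a union bound, whp every cluster meets at most $\log^4n$ kernel edges. Whp every path has length $O(\log^2n)$ and every tree has size $O(\log^3n)$. So the paths meeting any one cluster, with their trees, contain $O(\log^9n)$ vertices. By Theorem~\ref{thm:anatomy} the same holds whp in $G$. Also, by Lemma~\ref{lem:fold}(b), whp no pair of vertices of $G$ is dangerous.

On each soft path, fix functions $h_+$ and $h_-$ that equal $0$ at its start and $2$ and $-2$, respectively, at its end. Each is obtained from one fold, and is constant before and after the folded segment. For a cluster $Q$ and a sign $\pm$, define a map $g_{Q,\pm}$ by the following displacements:
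\begin{itemize}
\item $\pm2$ on $Q$ and on every path with both ends in $Q$;
\item $h_\pm$ on every path that ends in $Q$ and starts outside $Q$;
\item $h_\mp\pm2$ on every path that starts in $Q$ and ends outside $Q$.
\end{itemize}
Paths of the last two kinds are soft, so this is well defined. Attached trees are displaced with their roots, and all other vertices are fixed. Then $g_{Q,\pm}$ is a realisation that moves $O(\log^9n)$ vertices. Its displacement differs from the function $h$ of a folding by a function with values in $\{0,\pm2\}$, for the chosen sign. As no pair is dangerous, it is injective.

Every vertex of the giant component is moved by one of these maps. This is clear for the vertices of a cluster, and for paths with both ends in one cluster. If $v$ lies on a path from $Q$ to $Q'\ne Q$, then $g_{Q',+}$ displaces it by $h_+(v)$ and $g_{Q,-}$ displaces it by $h_+(v)-2$, and one of these is non-zero. Trees follow their roots. By \eqref{eq:two}, every reconstructible set that meets the giant component has size $O(\log^9n)$. Any other reconstructible set lies within a single smaller component, and so has size $O(\log^3n)$.
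\end{proof}

\section{Concluding remarks and further work}\label{sec:remarks}

For arbitrary point sets, the condition $c>c_d$ gives a linear reconstructible set when $d=1$, and Theorem~\ref{thm:counter} shows that it does not when $d$ is large. We do not know the first dimension in which it fails. In particular, the case of arbitrary sets in the plane remains open. It would also be interesting to decide whether $c=O(d)$ suffices for every $V\subset\R^d$, and if so whether the constant $4$ in Theorem~\ref{thm:counter} is the right one.

For $d=1$ the size of the set in Theorem~\ref{thm:main} is asymptotically optimal in the worst case \cite{Zakharov}. For $d\ge2$ we have shown that the threshold is optimal, but we have not determined the size of the largest reconstructible set above it. Finally, on the line, it remains to decide whether the transition at $\eps=a/\log n$ occurs at a single value of $a$.

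\end{document}
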